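\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{float}

\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\bE}{\mathbf E}
\newcommand{\po}{\Pr\nolimits_{\Omega}}
\newcommand{\pmt}{\Pr\nolimits_{\mathrm{MT}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Distribution bounds for the permutation Local Lemma\\ beyond the cluster expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lov\'asz Local Lemma (LLL) for permutations gives conditions under which some permutation avoids a family of forbidden partial matchings. Harris (2020) bounded the output distribution of the associated Swapping Algorithm by a sum over ``orderable'' sets. His bound saves a factor at the root of a witness tree only, and it needs the usual LLL criterion. He conjectured that the same saving is available in the criterion itself.

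We obtain this saving at every level, for bad-events of bounded size and large $n$, by means of new algorithms. In the symmetric setting we reach the criterion predicted by the conjecture, together with a stronger distribution bound. If no cell lies in too many bad-events, we go beyond the predicted criterion and also bound the marginals from below. The bounds hold for the LLL-distribution itself, and also for a distribution that can be sampled in expected polynomial time.

As an application, a large $n\times n$ array in which each color appears at most $0.146n$ times has a Latin transversal. The best previous constant was $27/256\approx0.105$, and the conjecture gives $1/8$. At $27/256$, every cell is selected with probability between $0.732/n$ and $1.365/n$, which improves the bounds $0.53/n$ and $1.59/n$ of Harris, Iliopoulos \& Kolmogorov.
\end{abstract}

\section{Introduction}

The Lov\'asz Local Lemma (LLL) shows that a family $\cB$ of unlikely and weakly dependent bad-events in a probability space $\Omega$ can be avoided. Many applications ask for more, namely a random solution which resembles a sample from $\Omega$. Since the work of Haeupler, Saha \& Srinivasan \cite{hss}, there have been two standard candidates. One is the \emph{LLL-distribution}, obtained by conditioning on the event that no bad-event holds. The other is the \emph{MT-distribution}, which is the output of a resampling algorithm in the style of Moser \& Tardos \cite{mt}.

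We study the setting of Erd\H os \& Spencer \cite{es}, where $\Omega$ is the uniform distribution on $S_n$. We view a permutation as a set of $n$ cells in an $n\times n$ array. A \emph{monomial event} $A$ is a set of cells in distinct rows and columns, and it holds on $\pi$ if $A\subseteq\pi$. All bad-events are monomial. We call $\pi$ \emph{good} if it contains no bad-event, and we write $\cG$ for the set of good permutations. The resampling algorithm for this space is the Swapping Algorithm of Harris \& Srinivasan \cite{hs}.

Harris \cite[Theorem 7.3]{harris} proved a bound on its output which is stronger than the generic LLL bound. When evaluated with the cluster-expansion criterion of Bissacot et al.\ \cite{bfps}, it takes the following form. Here a \emph{line} is a row or a column.

\begin{proposition}[\cite{bfps,hs,harris}]\label{old}
Fix $k\geq1$ and $\beta,\lambda_0>0$ with $\lambda_0>(1+\beta\lambda_0^k)^2$, and let $n$ be large. Suppose that each bad-event has $k$ cells and each line meets at most $\beta n^k$ bad-events. Then the Swapping Algorithm terminates, and monomial events $A$ of bounded size satisfy
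$$\pmt(A)\leq(1+o(1))\po(A)\,(1+2\beta\lambda_0^k)^{|A|}.$$
\end{proposition}

With $r=\beta\lambda_0^k$, the generic bound pays $(1+r)^2$ for each cell of $A$, whereas this bound pays $1+2r$. But the saving is made only once, since $\lambda_0$ still obeys the old inequality. Harris conjectured that it can be made throughout \cite[Conjecture C.2]{harris}. Harris, Iliopoulos \& Kolmogorov \cite{hik} later sharpened the distribution bounds, still under the old criterion, and noted that their bounds were not known for the LLL-distribution.

\subsection{Outline and results}

We call a bound on the probabilities of monomial events \emph{constructive} if, for every fixed $s$, one can compute in expected polynomial time a list of good permutations with the following property: a uniformly random entry of the list obeys the bound, up to a factor $1+1/n$, for all events with at most $s$ cells.

In Section~\ref{back-sec} we fix notation. In Section~\ref{charge-sec} we set up an accounting scheme for procedures that repair a permutation, and show that it controls both the LLL-distribution and a computable list.

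In Section~\ref{line-sec} we prove an asymmetric criterion, with weights on the lines. Its symmetric case removes the square from Proposition~\ref{old} altogether.

\begin{theorem}\label{main1}
Fix $k\geq1$ and $\beta,\lambda>0$ with
$$\lambda>1+2\beta\lambda^k,$$
and let $n$ be large. Suppose that each bad-event has $k$ cells and each line meets at most $\beta n^k$ bad-events. Then $\cG\neq\emptyset$, and every monomial event $A$ with $|A|\leq\sqrt n$ satisfies
$$\po(A\mid\cG)\leq\po(A)\,\lambda^{|A|}.$$
This bound is constructive.
\end{theorem}

Both the hypothesis and the bound improve on Proposition~\ref{old}. Indeed, $\lambda_1=1+2\beta\lambda_0^k$ is less than $\lambda_0$, so $\lambda_1>1+2\beta\lambda_1^k$, and Theorem~\ref{main1} applies with some $\lambda<\lambda_1$. For $k=1$ the theorem covers every $\beta<1/2$. This is optimal, since every permutation meets every square block of side greater than $n/2$.

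In Section~\ref{cell-sec} we go further, for instances where the bad-events are spread over the cells of each line.

\begin{theorem}\label{main2}
Fix $k\geq2$, $\beta>0$ and $1<\lambda\leq\frac{k}{k-1}$ with
$$\beta\lambda^{k-1}<1-\lambda^{-1/2},$$
and let $n$ be large. Suppose that each bad-event has $k$ cells and each cell lies in at most $\beta n^{k-1}$ bad-events. Then $\cG\neq\emptyset$, and every monomial event $A$ and cell $z$ satisfy
$$\po(A\mid\cG)\leq\po(A)\,\lambda^{|A|},\qquad\po(z\in\pi\mid\cG)\geq\frac1{\lambda n}.$$
These bounds are constructive, with a single list for both.
\end{theorem}

The following table gives the supremum of the admissible values of $\beta$, rounded down.

\begin{center}
\begin{tabular}{|c||c|c|c|}\hline
$k$&Proposition~\ref{old}&Theorem~\ref{main1}&Theorem~\ref{main2}\\\hline\hline
2&0.1054&0.1250&0.1464\\
3&0.0669&0.0740&0.0815\\
4&0.0490&0.0527&0.0565\\\hline
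\end{tabular}
\end{center}

In Section~\ref{latin-sec} we apply the case $k=2$ to Latin transversals.

Our algorithms are not the Swapping Algorithm, and we do not decide Harris's conjecture for that algorithm or for arbitrary weights. Appendix~\ref{compare-sec} describes the exact relationship.

\subsection{Comparison with other methods}

We do not use witness trees. Our accounting is a form of Moser's entropy-compression argument \cite{moser}. It is phrased in terms of matrix norms, as in Achlioptas, Iliopoulos \& Sinclair \cite{ais}, who also treat backtracking and from whom we take the word ``charge.'' It is related to the counting arguments of Rosenfeld \cite{rosenfeld} as well. The fact that a random swap undoes the conditioning on a cell underlies \cite{es,hs,hv}, and switchings were combined with the LLL for rainbow matchings in \cite{cp}. Displacing the cells that block a new cell is in the spirit of cuckoo hashing \cite{cuckoo}.

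The main difficulty is that our procedures hold some cells fixed while they repair others. Each fixed cell shrinks the array in which swaps are made, so an unrestricted recursion would eventually violate the criterion. The new ingredients are two ways to cut off the recursion at negligible cost.

We do not sample from the LLL-distribution itself. He, Qiu \& Sun \cite{hqs} do this approximately for permutations, under much stronger hypotheses.

\section{Background on the permutation LLL}\label{back-sec}

Rows and columns are regarded as $2n$ distinct lines, and $L(M)$ is the set of lines met by a set of cells $M$. We write $B\sim\ell$ if $\ell\in L(B)$. If $y$ is a column and $B\sim y$, then $B-y$ denotes $B$ without its cell in column $y$. A monomial event $A$ has probability $\po(A)=1/(n)_{|A|}$, where $(n)_j=n(n-1)\cdots(n-j+1)$. To \emph{swap} two cells $(x,y),(x',y')$ of $\pi$ is to replace them with $(x,y'),(x',y)$. Swapping a cell with itself has no effect.

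Throughout, bad-events are nonempty and have at most $k$ cells, where $k$ is constant. Thus $|\cB|$ is polynomial in $n$. Terms $o(1)$, and the meaning of ``$n$ large,'' depend only on the constants in the statement at hand. We fix orderings of the lines, cells and bad-events, and use them whenever an algorithm must make a choice. Arithmetic on weights has unit cost. Finally, we set $K=\lceil\sqrt n\,\rceil$.

\section{Repair procedures and their charges}\label{charge-sec}

Along with a permutation $\pi$, our algorithms maintain a \emph{frame} $F=(H,U)$. Here $H$ is a monomial event, whose cells are \emph{frozen}, and $U\supseteq L(H)$ is a set of \emph{unchecked} lines. The permutation always belongs to
$$\Omega_F=\{\pi\supseteq H:\text{ every $B\in\cB$ with $B\subseteq\pi$ meets a line of $U$}\}.$$
So $\Omega_F=\cG$ for the \emph{empty frame} $(\emptyset,\emptyset)$, while $\Omega_F=S_n$ if $H=\emptyset$ and all lines are unchecked. A \emph{violation at $\ell$} is a bad-event $B\subseteq\pi$ with $L(B)\cap U=\{\ell\}$.

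We use three basic operations, each of which preserves the property $\pi\in\Omega_F$.
\begin{itemize}
\item $\textsc{Freeze}(M)$, for $M\subseteq\pi-H$, adds $M$ to $H$ and adds $L(M)$ to $U$.
\item $\textsc{Release}(z)$, for $z\in H$, removes $z$ from $H$ and then swaps it with a uniformly random cell of $\pi-H$, possibly itself. Any new cell lies on a line of $z$, and these lines stay in $U$.
\item $\textsc{Accept}(\ell)$, for a line $\ell\in U-L(H)$ with no violation, removes $\ell$ from $U$.
\end{itemize}
Certain steps of our procedures will be called \emph{evictions}, and $R$ denotes the number of evictions in a run. Every procedure will take time at most $(R+1)\operatorname{poly}(n)$.

Fix weights $u_\ell\geq1$ on the lines, and define
$$\phi(H,U)=\po(H)\prod_{\ell\in U}u_\ell,\qquad\theta=1+1/n.$$

\begin{definition}
Let $\mathcal S$ be a set of finite runs of a procedure started in frame $F$. Its \emph{inflow} to a frame $F'$ is
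$$c(F')=\max_{\sigma\in S_n}\ \sum_{\pi\in\Omega_F}\bE_\pi\bigl[\theta^R\cdot\mathbf 1[\text{the run is in $\mathcal S$ and ends at $(F',\sigma)$}]\bigr],$$
where $\bE_\pi$ refers to the run started at $\pi$. Permutations to which the procedure does not apply contribute zero. The \emph{charge} of $\mathcal S$ is $\sum_{F'}c(F')\phi(F')/\phi(F)$. The charge of a procedure is the charge of the set of all its finite runs.
\end{definition}

There are finitely many frames. Hence there is a number $D$, depending only on $n$ and the weights, such that every starting state satisfies
\begin{equation}\label{crude}
\bE_\pi\bigl[\theta^R\cdot\mathbf 1[\text{the run is in }\mathcal S]\bigr]\leq D\cdot\operatorname{charge}(\mathcal S).
\end{equation}

\begin{proposition}\label{rules}
\begin{enumerate}
\item The charge of a countable union of sets of runs is at most the sum of their charges.
\item Suppose that runs of charge at most $\gamma$ are continued, with fresh randomness, by runs of a procedure determined by the frame reached. If the continuations have charge at most $\gamma'$ from each such frame, then the combined runs have charge at most $\gamma\gamma'$.
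\item Suppose that each round of a loop terminates almost surely. Suppose also that, from any frame in which a round can start, the runs leading to another round have charge at most $\rho<1$, and a given class of runs leaving the loop has charge at most $\gamma$. Then the loop terminates almost surely, and its runs which leave through that class have charge at most $\gamma/(1-\rho)$.
\item The charges of $\textsc{Freeze}(M)$, $\textsc{Release}(z)$ and $\textsc{Accept}(\ell)$ are at most, respectively,
$$\frac{\prod_{\ell'\in L(M)-U}u_{\ell'}}{(n-|H|)_{|M|}},\qquad1,\qquad\frac1{u_\ell}.$$
\end{enumerate}
\end{proposition}
\begin{proof}
Part 1 holds because inflows are subadditive. For part 2, sum over the intermediate state. The combined inflow to $F''$ is at most $\sum_{F'}c(F')c_{F'}(F'')$, where $c_{F'}$ is the inflow of the continuation from $F'$. Now multiply by $\frac{\phi(F')}{\phi(F)}\cdot\frac{\phi(F'')}{\phi(F')}$ and sum over $F''$.

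For part 3, the runs consisting of $t$ repeating rounds have charge at most $\rho^t$. Their probability tends to zero by (\ref{crude}), and summing $\rho^t\gamma$ over $t\geq0$ gives the bound.

For part 4, \textsc{Freeze} and \textsc{Accept} do not change $\pi$, so they have inflow at most $1$. The stated values are their ratios of $\phi$. The outcome of $\textsc{Release}(z)$ determines both its input and its random choice, since we can swap $z$ back in. So its inflow is at most $1/(n-|H|+1)$, while it multiplies $\phi$ by $n-|H|+1$.
\end{proof}

We use these rules from now on without comment. Both of our algorithms take back a swap if it creates a violation at the column of the released cell. The next observation gives the price of doing so.

\begin{proposition}\label{undo}
Let $z=(x,y)\in H$ and $B\sim y$. Consider the runs which perform $\textsc{Release}(z)$, find that $B$ is the first violation at $y$, and then restore the previous permutation and frame. They have charge at most $1/(n-|H|+1)$. After any such run we have $B-y\subseteq\pi$ and $L(B-y)\cap U=\emptyset$.
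\end{proposition}
\begin{proof}
Let $(x',y)$ be the cell of $B$ in column $y$. The swap must have used the cell of $\pi$ in row $x'$, which has probability at most $1/(n-|H|+1)$. The run ends where it began, so this bounds its charge. As $B$ is a violation at $y$, the set $B-y$ avoids all lines of $U$, including $x$ and $y$. So it contains neither of the cells created by the swap.
\end{proof}

\subsection{The main loop}

In each algorithm we will specify a \emph{main round}, which starts from a frame $(\emptyset,U)$ with $U\neq\emptyset$. The \emph{main loop} repeats it until $U=\emptyset$.

\begin{proposition}\label{loop}
\begin{enumerate}
\item Suppose that a main round has charge at most $1$, and almost surely terminates in a frame $(\emptyset,U')$, where $|U'|<|U|$ unless there was an eviction. Then the main loop terminates almost surely and has charge at most $1$. In particular, $\cG\neq\emptyset$.
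\item Suppose that a procedure started in frame $F$ almost surely terminates in the empty frame, with inflow $c$ and charge $\gamma$. Then $c=\gamma\phi(F)$, and $\bE_\pi[R]\leq2n\ln(c\cdot n!)$ for every starting permutation $\pi$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let the loop idle once $U=\emptyset$. Its first $T$ rounds have charge at most $1$ for every $T$. A run which is unfinished after $2nm$ rounds has made at least $m$ evictions, so by (\ref{crude}) such runs have probability at most $D\theta^{-m}$. This proves termination, and the charge bound follows by monotone convergence. To obtain an element of $\cG$, start from any permutation with all lines unchecked.

For part 2, the empty frame has $\phi=1$. Summing over the final permutation gives $\bE_\pi[\theta^R]\leq c\cdot n!$. Now apply Jensen's inequality and $\ln\theta\geq1/(2n)$.
\end{proof}

Our weights $u_\ell$ will be bounded by a constant, so every inflow to which we apply part 2 is at most $e^{O(n)}$. The procedures concerned therefore run in expected polynomial time from every starting state.

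\subsection{From repairs to distributions}

A \emph{repair rule} consists of a set $E\subseteq\cG$, a function $f:\cG\to[0,\infty)$, and a randomized map $\mathcal R:E\to\cG$, such that
$$\sum_{\pi\in E}\Pr(\mathcal R(\pi)=\sigma)\leq f(\sigma)\qquad\text{for all }\sigma\in\cG.$$
For a distribution $\nu$ on $\cG$, we write $\nu(f)$ for the mean of $f$. The second part of the next lemma achieves local inequalities without any mixing, much like the locally stationary distributions of \cite{lmrrw}.

\begin{lemma}\label{list}
Suppose that $\cG\neq\emptyset$, and let $(E_i,f_i,\mathcal R_i)$ for $i=1,\dots,m$ be repair rules with $f_i\leq b$.
\begin{enumerate}
\item The uniform distribution $\nu$ on $\cG$ satisfies $\nu(E_i)\leq\nu(f_i)$ for all $i$.
\item Given $\delta\in(0,1)$ and one good permutation, we can find a list of good permutations whose empirical distribution $\nu$ satisfies $\nu(E_i)\leq\nu(f_i)+\delta$ for all $i$. The expected number of steps, counting each use of $E_i$, $f_i$ or $\mathcal R_i$ as one step, is polynomial in $n,m,b,1/\delta$.
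\end{enumerate}
\end{lemma}
\begin{proof}
For part 1, sum the defining inequality over $\sigma$.

For part 2, let $t=\lceil(2/\delta)\ln(2m)\rceil$ and $T=\lceil2t(1+b)/\delta\rceil$. Start with $T$ copies of the given permutation. As long as some $i$ has $\nu(E_i)>\nu(f_i)+\delta$, take the first such $i$ and perform a \emph{phase} of $t$ steps. A step selects a uniformly random position whose entry lies in $E_i$, and applies $\mathcal R_i$ to that entry.

During a phase, $\nu(E_i)$ moves by at most $t/T$ and $\nu(f_i)$ moves by at most $tb/T$. Hence every step is possible, and a step from $\nu$ to $\nu'$ satisfies
\begin{equation}\label{gap}
1\geq\nu(E_i)\geq\nu'(f_i)+\delta/2.
\end{equation}
Let $P_i$ be the transition matrix of one step on $\cG^T$, with all transitions that fail (\ref{gap}) set to zero. Consider a nonzero column, indexed by a list $(\sigma_1,\dots,\sigma_T)$ with empirical distribution $\nu'$. Summing over the selected position and its former entry, we see that the column sum is at most
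$$\sum_{j=1}^T\frac{f_i(\sigma_j)}{T(\nu'(f_i)+\delta/2)}=\frac{\nu'(f_i)}{\nu'(f_i)+\delta/2}\leq1-\delta/2.$$
The transition matrix of a phase is entrywise at most $\sum_iP_i^t$, so its column sums are at most $m(1-\delta/2)^t\leq1/2$. The probability of making at least $h$ phases is therefore at most $(n!)^T2^{-h}$, and the expected number of phases is $O(Tn\log n)$.
\end{proof}

\section{A criterion in terms of lines}\label{line-sec}

Fix constants $C\geq1$ and $\epsilon>0$. Suppose that each line $\ell$ has a weight $u_\ell\in[1,C]$, and that each column $y$ has a second weight $v_y\in[1,u_y]$. For any vector $w$ of column weights, define
$$\Lambda_w(M)=\prod_{(x,y)\in M}u_xw_y.$$
In this section we assume that $n$ is large and that
\begin{align}
1+(1+\epsilon)\sum_{B\sim\ell}\po(B)\Lambda_v(B)&\leq u_\ell&&\text{for every line $\ell$},\tag{L1}\\
\frac1{w_y}+(1+\epsilon)\sum_{B\sim y}\po(B)\Lambda_w(B-y)&\leq1&&\text{for every column $y$ and $w\in\{u,v\}$}.\tag{L2}
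\end{align}
If $v=u$, then (L2) follows from (L1). In that case (L1) is, apart from the slack $\epsilon$, the usual form of the cluster-expansion criterion with one clique for each line. The gain comes from taking $v<u$.

\begin{algorithm}[H]
\caption{Inserting a frozen cell}\label{alg1}
\begin{algorithmic}[1]
\Procedure{Insert}{$z$}\Comment{$z=(x,y)\in H$}
\If{$|H|>2K$} $\textsc{Release}(z)$; \textbf{return}
\EndIf
\Loop
\State $\textsc{Release}(z)$
\If{there is no violation at $y$} $\textsc{Accept}(y)$; \textbf{return}
\EndIf
\State Let $B$ be the first violation at $y$; undo the release; $\textsc{Evict}(B-y)$
\EndLoop
\EndProcedure
\Procedure{Evict}{$M$}\Comment{counts as one eviction}
\State $\textsc{Freeze}(M)$; call $\textsc{Insert}$ on each cell of $M$ in turn
\EndProcedure
\end{algorithmic}
\end{algorithm}

When many cells are frozen, \textsc{Insert} makes no attempt to check its column. To absorb this loss, we let the column weights drift slowly from $v$ to $u$ as the number of frozen cells grows. Define
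$$t_j=\min\{1,\max\{0,j/K-1\}\},\qquad w^{(j)}_y=v_y\,(u_y/v_y)^{t_j}.$$
At $w_y=v_y(u_y/v_y)^t$, the left side of (L2) is a positive combination of exponentials in $t$, and so it is convex in $t$. Hence (L2) holds for every $w^{(j)}$.

\begin{proposition}\label{insert}
Let $z=(x,y)\in H$ and $|H|=j$. Then $\textsc{Insert}(z)$ almost surely terminates with frozen set $H-z$, and its charge is at most $w^{(j)}_y/u_y$.
\end{proposition}
\begin{proof}
We use downward induction on $j$. For $j>2K$, the procedure is a single release and $w^{(j)}_y=u_y$.

Let $j\leq2K$, and consider the rounds in which the first violation is a given $B\sim y$. Put $M=B-y$. By Proposition~\ref{undo}, we have $M\subseteq\pi$ and $L(M)\cap U=\emptyset$ when the eviction begins. Its calls to \textsc{Insert} have $j'$ frozen cells, for values $j<j'<j+k$. By induction they terminate, and they return the frozen set to $H$. Also, $w^{(j')}\leq C^{k/K}w^{(j)}=(1+o(1))w^{(j)}$ in each coordinate. So these rounds have charge at most
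$$\frac{\theta}{n-j+1}\cdot\frac{\Lambda_u(M)}{(n-j)_{|M|}}\prod_{(x',y')\in M}\frac{C^{k/K}w^{(j)}_{y'}}{u_{y'}}\leq(1+\epsilon)\po(B)\Lambda_{w^{(j)}}(B-y),$$
where we used $j=o(n)$. Summing over $B$ and applying (L2), we find that the repeating rounds have charge at most $1-1/w^{(j)}_y$. The rounds which leave the loop have charge at most $1/u_y$. The claim follows from part 3 of Proposition~\ref{rules}.
\end{proof}

\begin{theorem}\label{line-thm}
Under (L1) and (L2) we have $\cG\neq\emptyset$, and every monomial event $A$ with $|A|\leq\sqrt n$ satisfies
$$\po(A\mid\cG)\leq\po(A)\Lambda_v(A).$$
This bound is constructive.
\end{theorem}
\begin{proof}
The main round takes the first line $\ell\in U$. It accepts $\ell$ if there is no violation at $\ell$, and otherwise calls $\textsc{Evict}(B)$ for the first violation $B$. The calls to \textsc{Insert} made directly by this eviction have at most $k\leq K$ frozen cells, so Proposition~\ref{insert} applies to them with $w^{(j)}=v$. By (L1), the round has charge at most
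$$\frac1{u_\ell}+\theta\sum_{B\sim\ell}\frac{\po(B)\Lambda_u(B)}{u_\ell}\prod_{(x,y)\in B}\frac{v_y}{u_y}=\frac1{u_\ell}\Bigl(1+\theta\sum_{B\sim\ell}\po(B)\Lambda_v(B)\Bigr)\leq1.$$
By Proposition~\ref{loop}, the main loop finds a good permutation in expected polynomial time.

Now let $E$ be the set of good permutations containing $A$. We have $E\subseteq\Omega_F$ for the frame $F=(A,L(A))$, and $\phi(F)=\po(A)\Lambda_u(A)$. Starting in $F$, call \textsc{Insert} on each cell of $A$ and then run the main loop. Since $|A|\leq K$, the charge is at most $\prod_{(x,y)\in A}v_y/u_y$, and so the inflow is at most $\po(A)\Lambda_v(A)$. This is a repair rule for $E$, with the constant function $f=\po(A)\Lambda_v(A)$.

Part 1 of Lemma~\ref{list} gives the stated bound. For the constructive version, apply part 2 to the rules for all $A$ with $|A|\leq s$, taking $\delta=n^{-s-1}\leq\po(A)\Lambda_v(A)/n$.
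\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
For $k\geq2$ we may assume that $\lambda\leq k/(k-1)$, since that point maximizes $(\lambda-1)/\lambda^k$. Put $r=(\lambda-1)/2$, so that $\beta\lambda^k<r$. Use the constant weights $u=1+r$ and $v=\lambda/u$, and note that $1\leq v\leq u$. As $\po(B)=(1+o(1))n^{-k}$, conditions (L1) and (L2) hold for some $\epsilon>0$ provided that
$$1+\beta\lambda^k<u,\qquad\frac1v+\beta\lambda^{k-1}<1,\qquad\frac1u+\beta u^{2k-2}<1.$$
The first inequality is immediate. The left side of the second is less than $(u+r)/\lambda=1$. For the third, it suffices to show that $u^{2k-1}\leq\lambda^k$. This is clear for $k=1$. For $k\geq2$ we have $kr\leq1$, and hence
\[
\Bigl(\frac{u^2}\lambda\Bigr)^k=\Bigl(1+\frac{r^2}{1+2r}\Bigr)^k\leq\exp\Bigl(\frac r{1+r}\Bigr)\leq1+r=u.\qedhere
\]
\end{proof}

\section{A criterion in terms of cells}\label{cell-sec}

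Fix constants $k\geq2$, $1<\lambda\leq k/(k-1)$ and $0<\rho<1-\lambda^{-1/2}$. In this section we assume that $n$ is large and that
\begin{equation}
\sum_{B\ni z}(\lambda/n)^{|B|-1}\leq\rho\qquad\text{for every cell $z$}.\tag{C}
\end{equation}
Give every line the weight $u=\sqrt\lambda$. Choose a constant $\rho'$ with $\rho<\rho'<1-1/u$, and define
$$a=\frac1{1-\rho'},\qquad q=(k-1)(u+1)(a-1).$$
Then $1<a<u$, and therefore $0<q<(k-1)(\lambda-1)\leq1$.

The main round of Section~\ref{line-sec} moves every cell of a violation. Here we keep the cell that is being checked, and move only the others. We say that a bad-event $B$ \emph{blocks} a frozen cell $z$ if $z\in B\subseteq\pi$ and $L(B-z)\cap U=\emptyset$. The \emph{level} of a call is the number of evictions in progress when it is made. To \emph{abort} is to end all calls in progress, leaving the permutation and frame as they are. A finite run which does not abort is \emph{complete}.

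\begin{algorithm}[H]
\caption{Repairing a frozen cell}\label{alg2}
\begin{algorithmic}[1]
\Procedure{Settle}{$z$}\Comment{$z\in H$}
\While{some bad-event blocks $z$} $\textsc{Evict}(B-z)$ for the first such $B$
\EndWhile
\State Remove $z$ from $H$ and remove $L(z)$ from $U$
\EndProcedure
\Procedure{Check}{$\ell$}\Comment{$\ell\in U-L(H)$}
\State Let $z$ be the cell of $\pi$ on $\ell$
\If{$L(z)\subseteq U$} $\textsc{Accept}(\ell)$
\Else{} $\textsc{Freeze}(\{z\})$; $\textsc{Settle}(z)$
\EndIf
\EndProcedure
\Procedure{Repair}{$z$}\Comment{$z=(x,y)\in H$}
\If{the level is $K$} \textbf{abort}
\EndIf
\Loop
\State $\textsc{Release}(z)$
\If{there is no violation at $y$} $\textsc{Accept}(y)$; leave the loop
\EndIf
\State Let $B$ be the first violation at $y$; undo the release; $\textsc{Evict}(B-y)$
\EndLoop
\State $\textsc{Check}(x)$
\EndProcedure
\Procedure{Evict}{$M$}\Comment{counts as one eviction}
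\State $\textsc{Freeze}(M)$; call $\textsc{Repair}$ on each cell of $M$ in turn
\EndProcedure
\end{algorithmic}
\end{algorithm}

If $z\in\pi$, then any bad-event $B\subseteq\pi$ which meets a line of $z$ contains $z$. It follows that the last step of \textsc{Settle} preserves the property $\pi\in\Omega_F$, and that there is no violation at $\ell$ when \textsc{Check} calls $\textsc{Accept}(\ell)$. We will have at most two frozen cells at level $0$, and each further level adds at most $k-1$. So we only consider frames with $|H|\leq kK+2=o(n)$.

\begin{proposition}\label{repair}
Let $g_j=q^{K-j}$. The following calls, made at level $j$ in frame $(H,U)$, terminate almost surely and have the stated properties.
\begin{enumerate}
\item For $j<K$, the complete runs of $\textsc{Settle}(z)$ end in $(H-z,U-L(z))$ with $z\in\pi$, and have inflow at most $a$. The aborted runs have charge at most $g_j/(u+1)$.
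\item For $j<K$, the complete runs of $\textsc{Check}(\ell)$ end in $(H,U-\ell)$, and have charge at most $a/u$. The aborted runs have charge at most $ug_j/(u+1)$.
\item For $j\leq K$, the complete runs of $\textsc{Repair}(z)$ end in $(H-z,U-L(z))$, and have charge at most $1$. The aborted runs have charge at most $g_j$.
\end{enumerate}
\end{proposition}
\begin{proof}
At level $K$, \textsc{Repair} aborts without changing anything, which has charge at most $1=g_K$. Now let $j<K$, and assume part 3 at level $j+1$.

Consider a call $\textsc{Evict}(M)$ at level $j$, where $|M|\leq k-1$ and $L(M)\cap U=\emptyset$. Its complete runs return to the frame in which they began. They have charge at most
$$\frac{\theta\lambda^{|M|}}{(n-|H|)_{|M|}}=(1+o(1))(\lambda/n)^{|M|}.$$
An aborted run consists of the freezing step, some complete repairs and one aborted repair. So the aborted runs have charge at most $(k-1)g_{j+1}$ times the same quantity.

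For part 1, sum these bounds over $B\ni z$ and use (C). The rounds with a complete eviction have charge at most $\rho'$, and the rounds with an aborted eviction have charge at most $(k-1)\rho'g_{j+1}$. So the loop terminates, and the aborted runs of \textsc{Settle} have charge at most
\begin{equation}\label{abort}
\frac{(k-1)\rho'g_{j+1}}{1-\rho'}=(k-1)(a-1)g_{j+1}=\frac{g_j}{u+1}.
\end{equation}
A complete round does not change the frame, so its charge equals its inflow. The last step does not change $\pi$. Hence the complete runs have inflow at most $\sum_{t\geq0}(\rho')^t=a$. The cell $z$ is frozen until the last step, so it never moves.

For part 2, a complete run ends with the same cell $z$ on $\ell$ as it began with. Thus \emph{only one choice of $z$ contributes to any given final permutation}, and by part 1 the inflow is at most $a$. The frame changes only by losing $\ell$, which divides $\phi$ by $u$. For the aborted runs we do have to sum over $z$. There are at most $n-|H|$ choices, and freezing each one has charge at most $u/(n-|H|)$. Part 1 now gives the bound $ug_j/(u+1)$.

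For part 3, apply Proposition~\ref{undo} and sum (C) over the $n$ cells of column $y$. The rounds with a complete eviction have charge at most
$$\frac{1+o(1)}{n}\sum_{B\sim y}(\lambda/n)^{|B|-1}\leq\rho',$$
and those with an aborted eviction have charge at most $(k-1)\rho'g_{j+1}$. As in (\ref{abort}), the runs which abort inside the loop have charge at most $g_j/(u+1)$. The other runs leave the loop in frame $(H-z,U-y)$, with charge at most $a/u<1$, and continue with $\textsc{Check}(x)$. By part 2, the complete runs have charge at most $(a/u)^2<1$. The aborted runs have total charge at most
\[
\frac{g_j}{u+1}+\frac{ug_j}{u+1}=g_j.\qedhere
\]
\end{proof}

Theorem~\ref{main2} is the case $\rho=\beta\lambda^{k-1}$ of the next result, which also allows bad-events of different sizes.

\begin{theorem}\label{cell-thm}
Under (C) we have $\cG\neq\emptyset$, and every monomial event $A$ and cell $z$ satisfy
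$$\po(A\mid\cG)\leq\po(A)\,\lambda^{|A|},\qquad\po(z\in\pi\mid\cG)\geq\frac1{\lambda n}.$$
These bounds are constructive, with a single list for both.
\end{theorem}
\begin{proof}
The main round calls $\textsc{Check}(\ell)$ for the first $\ell\in U$. If this aborts, it releases all frozen cells. By Proposition~\ref{repair}, the round has charge at most $a/u+q^K$, which is less than $1$ for large $n$. If it makes no eviction, then it just removes $\ell$ from $U$. By Proposition~\ref{loop}, the main loop finds a good permutation in expected polynomial time.

For the upper bound, start in the frame $(A,L(A))$, release every cell of $A$, and run the main loop. The charge is at most $1$. This gives a repair rule for the good permutations containing $A$, with $f=\phi(A,L(A))=\po(A)\lambda^{|A|}$.

For the lower bound, let $z=(x,y)$. We construct a repair rule with $E=\cG$. If $z\in\pi$, return $\pi$. Otherwise, swap the cells of $\pi$ in row $x$ and column $y$. This creates $z$ and a second cell $z'$, and the result lies in $\Omega_F$ for the frame $F=(\{z,z'\},L(\{z,z'\}))$. For fixed $z'$, the result determines $\pi$. Starting in $F$, call $\textsc{Settle}(z')$ and then $\textsc{Settle}(z)$. If either call aborts, release all frozen cells and run the main loop.

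A complete run of $\textsc{Settle}(z')$ ends in the frame $(\{z\},L(z))$, at a permutation which contains $z'$. Any one permutation is therefore reached from at most $n-1$ choices of $z'$, each with inflow at most $a$. The complete runs of $\textsc{Settle}(z)$ multiply this by at most $a$, and end at a good permutation containing $z$. Together with the case $z\in\pi$, these runs contribute at most $1+(n-1)a^2\leq a^2n$ to each $\sigma$ containing $z$, and nothing to any other $\sigma$.

Next, fix $z'$ and consider the runs with an abort. The complete runs of $\textsc{Settle}(z')$ have charge at most $a(n-1)/\lambda\leq n-1$. So the runs in which one of the two calls aborts have charge at most $nq^K$, and this remains true after the releases and the main loop. We have $\phi(F)=\lambda^2/(n)_2$, and there are $(n-1)^2$ choices of $z'$. The total inflow of these runs is thus at most $\lambda^2nq^K\leq1/n$.

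We have obtained a repair rule with $f(\sigma)=a^2n\,\mathbf 1[z\in\sigma]+1/n$. Any distribution $\nu$ on $\cG$ with $\nu(\cG)\leq\nu(f)+1/n$ satisfies
$$\nu(z\in\pi)\geq\frac{1-2/n}{a^2n}\geq\frac1{\lambda n},$$
because $a^2<\lambda$. All the claims now follow from Lemma~\ref{list}. For the list, we use the rules for all cells $z$ and all $A$ with $|A|\leq s$, taking $\delta=n^{-s-1}$.
\end{proof}

\section{Latin transversals}\label{latin-sec}

Suppose that the cells of an $n\times n$ array are colored, and that no color is used more than $\beta n$ times. A \emph{Latin transversal} is a permutation whose cells have distinct colors. Erd\H os \& Spencer \cite{es} showed that one exists if $\beta$ is a small enough constant, and Bissacot et al.\ \cite{bfps} raised the constant to $27/256$. To our knowledge this has remained the best value; see \cite{hik,am,sason}. For larger $\beta$ there are strong results on partial transversals \cite{am,cchmp}, but these do not produce a full one. Harris \cite[Corollary C.3]{harris} showed that his conjecture would give $\beta=1/8$.

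\begin{theorem}\label{latin}
Fix $0<\beta<(2-\sqrt2)/4=0.1464\ldots$, and let $n$ be large. Then the array has a Latin transversal, which can be found in expected polynomial time.

Moreover, fix any $\lambda\in(1,2]$ with $\beta\lambda<1-\lambda^{-1/2}$. For large $n$, a uniformly random Latin transversal satisfies
$$\frac1{\lambda n}\leq\Pr(\pi(x)=y)\leq\frac\lambda n\qquad\text{for all }x,y.$$
So does a random entry of a list of Latin transversals which can be computed in expected polynomial time.
\end{theorem}
\begin{proof}
The bad-events are the pairs of cells that have the same color and lie in different rows and columns. Each cell belongs to fewer than $\beta n$ of them, so we can apply Theorem~\ref{main2} with $k=2$. The value $\lambda=2$ is admissible exactly when $\beta<(2-\sqrt2)/4$. Since the condition on $\lambda$ is strict, we may decrease $\lambda$ slightly to absorb the factor $1+1/n$ for the list.
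\end{proof}

The following table compares the resulting bounds on $n\Pr(\pi(x)=y)$ with those known for the Swapping Algorithm.

\begin{center}
\begin{tabular}{|c||c|c|c|}\hline
$\beta$&Theorem~\ref{latin}&\cite{hik}&\cite{harris}\\\hline\hline
$27/256$&$[0.732,\ 1.365]$&$[0.53,\ 1.59]$&at most $5/3$\\
$1/8$&$[0.654,\ 1.528]$&not covered&not covered\\
$1/7$&$[0.542,\ 1.842]$&not covered&not covered\\
$0.146$&$[0.5,\ 2]$&not covered&not covered\\\hline
\end{tabular}
\end{center}

For $\beta<1/8$, a Latin transversal exists under a weaker hypothesis. Call the number of cells having the same color as $z$ the \emph{multiplicity} of $z$. If the average multiplicity along each line is at most $\beta n$, then each line meets at most $\beta n^2$ bad-events, and Theorem~\ref{main1} applies with $\lambda=2$.

\subsection{Weighted Latin transversals}

\begin{corollary}
In the setting of Theorem~\ref{latin}, suppose that the cells have nonnegative weights with total $W$. Then a Latin transversal of weight at most $\lambda W/n$ can be found in expected polynomial time.
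\end{corollary}
\begin{proof}
The entries of the list have average weight at most $\lambda W/n$. Return the lightest one.
\end{proof}

At $\beta=27/256$ this gives weight $1.365\,W/n$, in place of the expected weight $\frac53W/n$ in \cite[Proposition 8.1]{harris}.

\appendix

\section{Comparison with the conjecture of \cite{harris}}\label{compare-sec}

Conjecture C.2 of \cite{harris} asserts that the Swapping Algorithm converges whenever there are weights $\tilde\mu\geq0$ with
$$\tilde\mu(B)\geq\po(B)\sum_{I\text{ orderable to }B}\ \prod_{B'\in I}\tilde\mu(B')\qquad\text{for all }B\in\cB.$$
The members of an orderable set can be assigned to distinct cells of $B$, so that each shares a line with its cell. In the setting of Theorem~\ref{main1}, with $\tilde\mu(B)=\po(B)\lambda^k$, the sum is therefore at most $(1+2\beta\lambda^k+o(1))^k$. This leads to the condition $\lambda>1+2\beta\lambda^k$, and it is how the constant $1/8$ arises in \cite{harris}. Theorem~\ref{main1} gives existence and an efficient algorithm under this condition, and Theorem~\ref{main2} exceeds it when the cell degrees are bounded.

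For very unbalanced instances, \cite[Theorem 7.3]{harris} can still be smaller than our bounds. This cannot be avoided by any theorem about the LLL-distribution. Let $n$ be even, and take as bad-events $n/2$ single cells in the first row and $n/2$ single cells in the first column, none of them $(1,1)$. Each has Shearer measure $2/n$, so that theorem gives $\pmt(\pi(1)=1)\leq3/n$. On the other hand, a direct count gives
$$\po(\pi(1)=1\mid\cG)=\frac{n-1}{(n-1)+(n/2-1)^2}=\frac{4+o(1)}n.$$

\end{document}
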